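# A short proof that a few good choices exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Nguyen and Lin proved that for $t\ge2$ every election has a $(t,\alpha)$-undominated set of size $\lfloor\delta(t)\,t/\alpha\rfloor$, where $\delta(t)\le4.75$ and $\delta(t)\to1$. We prove this in about a page, using the KKM lemma, independent coin flips and induction on the number of voters. The constant improves to $4.68$. We also give short proofs of their other two main theorems.

## 1. Results and previous work

An election has $n$ voters and a finite nonempty set $A$ of candidates. Each voter $v$ has a strict ranking $\succ_v$ of $A$. Write
$$N_v(a)=\{b\in A: b\succeq_v a\}.$$

Fix an integer $t$ with $1\le t\le |A|$. Voter $v$ **supports** an outsider $a\notin C$ against a set $C\subseteq A$ if $|C\cap N_v(a)|<t$, that is, if she prefers fewer than $t$ members of $C$ to $a$. A set $C$ with $|C|\ge t$ is **$(t,\alpha)$-undominated** if every outsider has at most $\alpha n$ supporters against it.

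Enlarging $C$ creates no new supporters, so existence proofs need only bound $|C|$ from above. A prescribed size larger than $|A|$ is read as $|A|$.

Our subject is the general existence theorem of Song, Nguyen and Lin.

**Theorem A** ([1, Theorem 2], there with $4.75$). *There are numbers $\delta(t)\in(1,\,4.68]$, with $\delta(t)\to1$ as $t\to\infty$, such that for all $t\ge2$ and $\alpha\in(0,1]$, every election has a $(t,\alpha)$-undominated set of size $\lfloor\delta(t)\,t/\alpha\rfloor$.*

Their other two theorems treat the case $t=1$ and show that Theorem A is asymptotically optimal.

**Theorem B** ([1, Theorem 1]). *For $k\ge1$ and $\beta\in[0,1]$, every election has a $(1,\beta+(1-\beta)^k)$-undominated set of size $k$.*

**Theorem C** ([1, Theorem 3]). *If $\alpha<\frac{t+1}{k+1}$, some election has no $(t,\alpha)$-undominated set of size $k$.*

### Previous proofs

For $t=1$, Jiang, Munagala and Wang [2] proved that size $O(1/\alpha)$ suffices. Charikar, Lassota, Ramakrishnan, Vetta and Wang [3] proved that six candidates suffice for $\alpha=1/2$, and Theorem B lowers this to five.

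The case $t=1$ has since been simplified several times.

- Charikar, Ramakrishnan and Wang [4] prove Theorem B directly from Kakutani's theorem. They also sketch the bound $\alpha=4.9108\ldots/k$ for size $k$, and mention a forthcoming related paper of Nguyen, which I have not seen.
- Ramakrishnan [5] gives a very short "book proof" of Theorem B. It uses Brouwer's theorem to find a lottery equal to the law of the challenger that defeats $k$ samples from it.
- Colinot and Newman [6] give another proof of the constant $4.9108\ldots$, using Brouwer's theorem, linear programming duality and induction.

These proofs sample with replacement, so they do not supply the $t$ *distinct* members that Theorem A requires. The only proof of Theorem A that I know is the original one.

### What is new

The contribution is the proof of Theorem A in Sections 2–4. It compares with the original as follows.

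| Proof in [1] | Proof here |
|---|---|
| Scaled Lindahl equilibrium with prices and random incomes, Kakutani's theorem, the maximum theorem and a limiting argument | One double count and the KKM lemma |
| Dependent rounding and tail bounds under negative correlation | Independent coin flips |
| An algorithm with geometric budgets, a stopping rule and a logarithmic rounding loss | One induction step with no rounding loss |
| Two constructions, compared numerically over ranges of $\alpha$ | One construction and the inequality $e^{65/24}>15$ |

The main idea is to fix the permitted number of supporters and **let the size of the committee be random**. The inductive cost of helping the voters whom a random set fails is linear in their number. A single expectation therefore controls both the size of the random set and the cost of repairing it.

The proof also gives the rate $\delta(t)=1+O(\sqrt{\log t/t})$, uniformly in $\alpha$.

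Theorem B follows from the same lemma in one paragraph. That derivation is comparable in length to the book proof [5], and I do not claim it is simpler.

Several ideas are inherited. Splitting an outsider's supporters into two classes, and always selecting candidates of weight one, come from [1]. Recursing on poorly served voters comes from [2]. Lemma 1 is a capped version of the key lemma of [4], and uses the same double count. Paying for a random set and its repair together is the classical alteration method [7].

### The one outside tool

We use the Knaster–Kuratowski–Mazurkiewicz lemma [8], a standard equivalent of Brouwer's theorem. For a vector $y$, write $y(S)=\sum_{a\in S}y_a$.

**KKM lemma.** *Let $M>0$ and $\Delta=\{y\in\mathbb R_{\ge0}^A:y(A)=M\}$. Let $K_a\subseteq\Delta$, for $a\in A$, be closed sets. If every $y\in\Delta$ lies in some $K_a$ with $y_a>0$, then the sets $K_a$ have a common point.*

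## 2. A fractional committee

Fix a real number $s>0$. Given weights $p\in[0,1]^A$, say that voter $v$ **backs** candidate $a$ if $p(N_v(a))<s$. This is the fractional analogue of supporting $a$.

**Lemma 1.** *For $n\ge1$ and every real $q>0$, there is $p\in[0,1]^A$ with $p(A)\le sn/q$ such that every candidate $a$ with $p_a<1$ has at most $q$ backers.*

*Proof.* Take $M=sn/q$. For $y\in\Delta$, define $\bar y_a=\min(y_a,1)$, and put
$$K_a=\{y\in\Delta:\ y_a\ge1,\text{ or } a\text{ has at most }q\text{ backers under }\bar y\}.$$
The set $K_a$ is closed, because the strict inequalities $y_a<1$ and $\bar y(N_v(a))<s$ survive small changes in $y$.

We check that each $y\in\Delta$ lies in some $K_a$ with $y_a>0$. This is immediate if some $y_a\ge1$, so suppose $\bar y=y$. The candidates that a voter $v$ backs have total weight less than $s$, since they all lie in $N_v(a)$ for the lowest $a$ among them. Summing over voters gives
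$$\sum_{a}y_a\cdot\#\{\text{backers of }a\}\ \le\ sn\ =\ q\sum_a y_a .$$
So some $a$ with $y_a>0$ has at most $q$ backers.

By the KKM lemma, some $y$ lies in every $K_a$. Take $p=\bar y$. ∎

## 3. Flip coins and repair

Suppose that $s>0$ and $\varepsilon\in(0,1)$ have the following property.

> $(\ast)$ If $X$ is a finite sum of independent $0/1$ random variables and $\mathbb E X\ge s$, then $\Pr[X<t]\le\varepsilon^2$.

**Proposition 2.** *Assume $(\ast)$ and put $c=s/(1-\varepsilon)^2$. For every election with $n$ voters and every real $q>0$, there is a set $C$ with $|C|\le cn/q$ against which every outsider has at most $q$ supporters.*

*Proof.* We use induction on $n$, for all $q$ at once. If $n=0$, take $C=\varnothing$.

For $n\ge1$, let $p$ be given by Lemma 1 with $(1-\varepsilon)q$ in place of $q$. Form $R$ by including each candidate $a$ independently with probability $p_a$. Then
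$$\mathbb E|R|=p(A)\le\frac{sn}{(1-\varepsilon)q}=(1-\varepsilon)\frac{cn}{q}.$$

Call $v$ **unlucky** if $|R\cap N_v(a)|<t$ for some candidate $a$ that she does not back. The sets $N_v(a)$ are nested, so only her favourite unbacked candidate $a$ matters, if there is one. For that candidate $p(N_v(a))\ge s$. By $(\ast)$, she is unlucky with probability at most $\varepsilon^2$.

Let $U$ be the set of unlucky voters. Then
$$\mathbb E\left[\,|R|+\frac{c\,|U|}{\varepsilon q}\right]\le(1-\varepsilon)\frac{cn}{q}+\varepsilon\,\frac{cn}{q}=\frac{cn}{q}.$$
Fix an outcome of positive probability in which the quantity in brackets is at most $cn/q$. In this outcome $|U|\le\varepsilon n<n$, and $R$ contains every $a$ with $p_a=1$.

Apply the induction hypothesis to the voters in $U$, with the same candidates and with $\varepsilon q$ in place of $q$. It gives a set $D$ with $|D|\le c|U|/(\varepsilon q)$. Put $C=R\cup D$, so that $|C|\le cn/q$.

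Let $a\notin C$. Every supporter of $a$ against $C$ either backs $a$ or is unlucky. At most $(1-\varepsilon)q$ voters back $a$, because $p_a<1$. At most $\varepsilon q$ supporters are unlucky, because they also support $a$ against $D$. So $a$ has at most $q$ supporters. ∎

## 4. Proof of Theorem A

With $q=\alpha n$, Proposition 2 gives a set of size at most $\lfloor c/\alpha\rfloor$. It remains to choose $s$ and $\varepsilon$.

Let $X$ be as in $(\ast)$, with success probabilities $p_i$. For $0<\rho<1$, Markov's inequality gives
$$\Pr[X\le t-1]\le\rho^{1-t}\,\mathbb E\rho^X=\rho^{1-t}\prod_i\bigl(1-(1-\rho)p_i\bigr)\le\rho^{1-t}e^{-(1-\rho)s}.\tag{1}$$

**All $t\ge2$.** Take $s=13t/4$ and $\rho=\varepsilon=1/6$. Since $e^{65/24}>15$, the right side of (1) is
$$\tfrac16\bigl(6e^{-65/24}\bigr)^t\le\tfrac16\left(\tfrac25\right)^2<\tfrac1{36}.$$
So $(\ast)$ holds, and $c/t=\frac{13}{4}\cdot\frac{36}{25}=4.68$.

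**Large $t$.** For $t\ge9$, put $\eta=2\sqrt{(\ln t)/t}\le1$. Take $s=(1+\eta)t$ and $\rho=1/(1+\eta)$. Since $\ln(1+\eta)\le\eta-\eta^2/4$ on $[0,1]$, the right side of (1) is at most $e^{-t\eta^2/4}=1/t$. So $(\ast)$ holds with $\varepsilon=1/\sqrt t$, and
$$\frac ct=\frac{1+2\sqrt{(\ln t)/t}}{(1-1/\sqrt t)^2}\longrightarrow1 .$$

Let $\delta(t)$ be the least of the applicable values of $c/t$. Then $1<\delta(t)\le4.68$ and $\delta(t)\to1$. Enlarge the set to size $\lfloor\delta(t)t/\alpha\rfloor$, which is at least $t$. ∎

## 5. Two remarks on constants

These remarks are not needed for the proofs.

**Nothing is lost for any individual $t$.** For $t\ge2$ and $\gamma\ge1$, take $s=\gamma t$ and $\rho=(t-1)/s$. The right side of (1) is then exactly the quantity $\omega=\omega(\gamma,t)<1$ of [1]. So Proposition 2 gives size at most $d(t)\,t/\alpha$, where
$$d(t)=\inf_{\gamma\ge1}\frac{\gamma}{(1-\sqrt{\omega(\gamma,t)})^2}.$$

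The function $\delta(t)$ of [1] is the worst case over $\alpha$ of the better of two size bounds, each divided by $t/\alpha$.

- The first ratio is at least $\gamma/\bigl((1-1/\tau)(1-\omega\tau)\bigr)$ for some $\gamma\ge1$ and $1<\tau<1/\omega$. This is at least $d(t)$, because $1/\tau+\omega\tau\ge2\sqrt\omega$.
- The second ratio is at least some $\gamma$ with $\omega(\gamma,t)<\alpha$, so it tends to infinity as $\alpha\to0$.

Hence $d(t)$ is at most their $\delta(t)$ for every $t\ge2$.

**The case $t=1$.** Here $\Pr[X=0]\le e^{-s}$, so $(\ast)$ holds with $\varepsilon=e^{-s/2}$. Proposition 2 gives size at most $c/\alpha$ with
$$c=\min_{s>0}\frac{s}{(1-e^{-s/2})^2}=4.9108\ldots$$
This recovers the best known constant for $t=1$ [4, 6] with no further argument.

## 6. The other two theorems

**Proof of Theorem B.** The case $\beta=0$ is trivial. Otherwise apply Lemma 1 with $s=\beta$ and $q=\beta n$. Then $p(A)\le1$. Every candidate has at most $\beta n$ backers, since a candidate of weight one has none. Increase $p$ to a probability vector, which creates no new backers.

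Let $R$ be the set of outcomes of $k$ independent draws from $p$. Define unlucky voters as in Section 3, with $t=1$. A voter is unlucky only if all $k$ draws miss one fixed set of weight at least $\beta$. So some outcome has at most $(1-\beta)^kn$ unlucky voters. Every supporter of an outsider against $R$ backs that outsider or is unlucky, so there are at most $(\beta+(1-\beta)^k)n$ of them. ∎

With $k=5$ and $\beta=1/3$ the fraction is $113/243<1/2$, so five candidates suffice for a Condorcet winning set.

For Theorem C we use the election of [1], which adapts an example of Zbarsky reported in [3]. We replace the averaging step of [1] with the cycle-lemma argument of Dvoretzky and Motzkin [9].

**Proof of Theorem C.** We may assume $k\ge t$. Take an integer $\ell>k$ so large that $\frac{t+1}{k+1}\left(1-\frac1\ell\right)>\alpha$.

Index both voters and candidates by $\mathbb Z_{k+1}\times\mathbb Z_\ell$. Call the first coordinate the *block* and the second the *position*. Voter $(i,j)$ ranks the blocks in the order $i,i+1,\dots$, and within each block she ranks the positions in the order $j,j+1,\dots$.

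Let $|C|=k$, and let $m_i$ be the number of members of $C$ in block $i \bmod (k+1)$. For integers $x\ge0$, put $P(x)=\sum_{i=0}^{x-1}(m_i-1)$. Since $P(x+k+1)=P(x)-1$, the function $P$ has a last maximizer. Renumber the blocks cyclically to start there. Then for every $r\ge1$, the first $r$ blocks contain at most $r-1$ members. In particular,
$$m_0+\dots+m_{t-1}\le t-1,\qquad m_0+\dots+m_t\le t .$$

We choose an outsider $a$ in block $t$. A voter $(i,j)$ with $0\le i\le t$ ranks above $a$ only candidates from blocks $0,\dots,t$.

- If $m_t=0$, take any $a$ in block $t$. All these voters support $a$.
- If $m_t>0$, then since $\ell>k$ there is a member $(t,h)\in C$ with $a=(t,h-1)\notin C$. Each of these voters with $j\ne h$ ranks $a$ above $(t,h)$. She therefore ranks at most $t-1$ members above $a$, and supports $a$.

In both cases $a$ has at least $(t+1)(\ell-1)>\alpha(k+1)\ell$ supporters. ∎
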